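\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{\textbf{Bipartite Frameworks in $\ell_p$-Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Kitson--Power conjecture predicts that a graph is rigid in the non-Euclidean space $\ell_p^d$ exactly when it contains $d$ edge-disjoint spanning trees. For every even $p\ge 4$ and every $d\geq 2$, we prove this for all complete bipartite graphs, and for all bipartite graphs in which each neighbourhood on one side occurs at least $\frac{p-1}{p-2}d$ times. In particular, the generic rigidity matrix of $K_{m,n}$ has rank $\min\{mn,\,d(m+n-1)\}$. Thus the Euclidean exceptions found by Bolker and Roth have no counterpart in these spaces. The proof sends vertices to infinity along the coordinate axes and evaluates the limit by a symmetric form of Rado's theorem. The conjecture for arbitrary graphs is not settled here.
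\end{abstract}

\section{Introduction}

The classical paper \cite{BR} by Bolker and Roth describes the stresses of complete bipartite frameworks in Euclidean space. One consequence is that, for $d,m,n\ge 2$, the graph $K_{m,n}$ is generically rigid in $\R^d$ if and only if $m,n\ge d+1$ and $m+n\ge\binom{d+2}{2}$, see also \cite{Whiteley}. The second condition comes from the quadrics through the vertices, and it is invisible to edge counts. This makes complete bipartite graphs a standard source of counterexamples to proposed characterizations of rigidity.

In this paper, we study bipartite frameworks when distances are measured in the $\ell_p$-norm. Throughout, graphs are finite and simple, and
\[
d\ge 2,\qquad p\ge 4 \text{ is an even integer},\qquad q=p-1 .
\]
A \emph{placement} of $G=(V,E)$ is a point $x\in(\R^d)^V$. It is \emph{generic} if its coordinates $x_{v,c}$ are algebraically independent over $\Q$. An \emph{(infinitesimal) motion} is a vector $u\in(\R^d)^V$ with
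\begin{equation}\label{eq:motion}
\sum_{c=1}^d\,(x_{v,c}-x_{w,c})^q\,(u_{v,c}-u_{w,c})\,=\,0\qquad\text{for all } vw\in E .
\end{equation}
The coefficient matrix of \eqref{eq:motion} is the \emph{rigidity matrix}. Up to a factor $p$, it is the Jacobian of the $p$-th powers of the edge lengths. We write $\mu(G)$ for the dimension of its kernel at a generic placement. The graph is \emph{rigid in $\ell_p^d$} if $\mu(G)=d$, so that translations are the only motions. It is \emph{independent} if $\mu(G)=d|V|-|E|$.

\begin{conjecture}[Kitson--Power]\label{conj:KP}
A graph is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{conjecture}

The conjecture is also made for the other exponents $p\neq 2$, see \cite{DKN,ST} and \cite[Open Problem~6.1]{CK}. Kitson and Power proved it in the plane \cite{KP}. In higher dimensions, the closest earlier work is by Dewar, Kitson and Nixon \cite{DKN}. They treat complete graphs, graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$, and triangulations of the projective plane for $d=3$. Sugiyama and Tanigawa \cite{ST} interpret the problem for even $p$ in terms of secant varieties, and they use this to study global rigidity.

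Our first theorem is the $\ell_p$-analogue of the Bolker--Roth theorem for generic placements. A placement is \emph{globally rigid} if every placement with the same edge lengths is obtained from it by an isometry of $\ell_p^d$.

\begin{theorem}\label{thm:intro1}
The graph $K_{m,n}$ has the following properties in $\ell_p^d$.
\begin{enumerate}
\itemsep0em
\item Its generic rigidity matrix has rank $\min\{mn,\,d(m+n-1)\}$. (Theorem~\ref{thm:rank})
\item It is rigid if and only if $(m-d)(n-d)\ge d(d-1)$. (Corollary~\ref{cor:rigid})
\item If $m\ge d+2$ and $K_{m,n-1}$ is rigid, then every generic placement of $K_{m,n}$ is globally rigid. (Theorem~\ref{thm:global})
\end{enumerate}
\end{theorem}

\begin{example}[$d=6$]\label{ex:intro}
The graph $K_{9,16}$ has $25$ vertices and $144$ edges. It is flexible in Euclidean $6$-space because $25<\binom 82$, although the Euclidean edge count asks for only $129$ edges. In $\ell_p^6$, the count asks for $6\cdot 24=144$ edges. By Theorem~\ref{thm:intro1}, the graph is both rigid and independent there.
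\end{example}

Theorem~\ref{thm:intro1} follows from a result on a larger family of graphs. In this family, the neighbourhoods may form an arbitrary hypergraph, and the degrees are unbounded. Recall that $G$ is \emph{$(d,d)$-sparse} if each nonempty $X\subseteq V$ spans at most $d(|X|-1)$ edges.

\begin{theorem}\label{thm:intro2}
Let $G$ be bipartite with parts $A$ and $B$. Suppose that the neighbourhood of each vertex of $B$ is the neighbourhood of at least $\frac{p-1}{p-2}\,d$ vertices of $B$. Then:
\begin{enumerate}
\itemsep0em
\item $G$ is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.
\item $G$ is independent in $\ell_p^d$ if and only if it is $(d,d)$-sparse.
\end{enumerate}
\end{theorem}

These results fall short of Conjecture~\ref{conj:KP}. Our argument needs many \emph{twins}, that is, vertices with the same neighbourhood, and we do not know how to remove this hypothesis.

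The role of twins is as follows. We send $d$ of them to infinity, one along each coordinate axis. In the limit, each remaining coordinate of these vertices occurs in a single column of the rigidity matrix. Rado's theorem then expresses the rank as the minimum of a submodular function. Since the vertices are twins, this function is symmetric, and its minimum is attained at a set with a simple mechanical meaning.

Limits of frameworks are a familiar tool, used for instance by Tay \cite{Tay}. Rank formulas for vectors chosen generically in prescribed subspaces are developed by Lov\'asz \cite{Lovasz}. Symmetry is exploited in a different way to bound secant defects in \cite{BC}.

The paper is organized as follows. Section~\ref{sec:2} collects the linear algebra we need. In Section~\ref{sec:3}, we determine the effect of adding twins, $d$ at a time, to an arbitrary graph. Section~\ref{sec:4} removes the divisibility condition for bipartite graphs and proves Theorem~\ref{thm:intro2}. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:5}, and Section~\ref{sec:6} lists what remains open.

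\section{Preliminaries on motions and transversals}\label{sec:2}

For a partition $\cP$ of $V$, let $e(\cP)$ be the number of edges joining different parts. We set
\[
\delta(G)\,=\,\max_{\cP}\,\big(d\,|\cP|-e(\cP)\big).
\]

\begin{lemma}\label{lem:count}
Every graph satisfies $\mu(G)\ge\delta(G)\geq d$. If $\mu(G)=\delta(G)$, then both equivalences in Theorem~\ref{thm:intro2} hold for $G$.
\end{lemma}

\begin{proof}
The vectors $u$ which are constant on each part of $\cP$ form a space of dimension $d|\cP|$. On this space, at most $e(\cP)$ of the equations \eqref{eq:motion} are nontrivial. Hence $\mu(G)\ge\delta(G)$. The partition with one part gives $\delta(G)\geq d$.

By the theorem of Tutte and Nash-Williams \cite{NW,Tutte}, $G$ has $d$ edge-disjoint spanning trees if and only if $e(\cP)\ge d(|\cP|-1)$ for all $\cP$. This says that $\delta(G)=d$. Writing $e(X)$ for the number of edges spanned by $X$, we also have
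\[
d|\cP|-e(\cP)\,=\,d|V|-|E|+\sum_{X\in\cP}\big(e(X)-d(|X|-1)\big).
\]
Therefore $G$ is $(d,d)$-sparse if and only if $\delta(G)=d|V|-|E|$.
\end{proof}

Next, we look at a single vertex. Let $y\in\R^d$ be its position, and let $x_j$, $j\in N$, be the positions of its neighbours. For $c\in[d]=\{1,\dots,d\}$ we define two vectors and a subspace of $\R^N$:
\begin{equation}\label{eq:phi}
\begin{gathered}
\varphi_c=\big((y_c-x_{j,c})^q\big)_{j\in N},\qquad
\nu_c=\big((y_c-x_{j,c})^{q-1}\big)_{j\in N},\\
P_c=\big\{(g(x_{j,c}))_{j\in N}\,:\,g\in\R[z],\ \deg g\le q\big\}.
\end{gathered}
\end{equation}
The polynomials $(y_c-z)^q$ span all polynomials in $z$ of degree at most $q$. Hence $P_c$ is spanned by the vectors $\varphi_c$ as $y_c$ ranges over $\R$. The following number appears repeatedly:
\[
s\,=\,q(d-1)+1 .
\]
Note that $s-d=(q-1)(d-1)>0$.

\begin{lemma}\label{lem:local}
Suppose that the coordinates of $y$ and of the $x_j$ are algebraically independent.
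\begin{enumerate}
\itemsep0em
\item The vectors $\varphi_1,\dots,\varphi_d$ have rank $\min\{d,|N|\}$.
\item If $|N|\le s$, then $\sum_{c\ne\kappa}P_c=\R^N$ for each $\kappa\in[d]$.
\item If $|N|\ge d+2$ and $c\ne c'$, then $\varphi_1,\dots,\varphi_d,\nu_c,\nu_{c'}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Each claim says that a matrix of polynomials has maximal rank, so one example suffices. Take $y=0$, and let $e_1,\dots,e_d$ be the standard basis of $\R^d$. For part 1, place $\min\{d,|N|\}$ of the points at $-e_1,-e_2,\dots$.

For part 2, place one point at the origin. Place the others at distinct nonzero points on the axes $\R e_c$ with $c\ne\kappa$, at most $q$ on each axis. Arbitrary values at these points are interpolated by a function $g_0+\sum_{c\ne\kappa}g_c(z_c)$ with $g_0\in\R$, $g_c(0)=0$ and $\deg g_c\le q$.

For part 3, use the points $-e_1,\dots,-e_d,-2e_c,-2e_{c'}$. After reordering, the resulting square matrix is block diagonal with blocks $(1)$ and $\left(\begin{smallmatrix}1&1\\2^q&2^{q-1}\end{smallmatrix}\right)$.
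\end{proof}

We shall need motions which translate certain sets of vertices. For a family $\cF$ of subsets of $V$, let $\mu(G,\cF)$ be the dimension of the space of motions, at a generic placement, which are constant on each member of $\cF$. At any other placement this dimension is at least $\mu(G,\cF)$.

\begin{lemma}\label{lem:addvertex}
Let $G$ be obtained from $H$ by adding a vertex with neighbourhood $N$, and let $\cF$ be a family of subsets of $V(H)$.
\begin{enumerate}
\itemsep0em
\item We have $\mu(G,\cF)\ge\mu(H,\cF)+d-|N|$, with equality if $|N|\le d$.
\item If $|N|\ge d$ and $N\in\cF$, then $\mu(G,\cF)=\mu(H,\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new vertex contributes $d$ unknowns and $|N|$ equations. The coefficients of the new unknowns are $\varphi_1,\dots,\varphi_d$, so part 1 follows from Lemma~\ref{lem:local}(1). A motion of $H$ which is constant on $N$ extends to $G$ by the same constant. If $|N|\ge d$, this extension is unique by Lemma~\ref{lem:local}(1).
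\end{proof}

Finally, we recall the defect form of Rado's theorem on independent transversals \cite{Perfect,Rado}. We state it for the linear matroid of a quotient space $W/W_0$. It reduces to the usual finite version by replacing each $\Gamma_\sigma$ by a finite subset with the same span.

\begin{theorem}[Rado, Perfect]\label{thm:rado}
Let $W_0\subseteq W$ be finite-dimensional vector spaces. Let $(\Gamma_\sigma)_{\sigma\in\Sigma}$ be a finite family of nonempty subsets of $W$, and let $P_\sigma$ be the span of $\Gamma_\sigma$. For $S\subseteq\Sigma$, set
\begin{equation}\label{eq:rho}
\rho(S)\,=\,\dim\Big(W_0+\sum_{\sigma\in S}P_\sigma\Big)+|\Sigma\setminus S| .
\end{equation}
There are $\gamma_\sigma\in\Gamma_\sigma$ such that $W_0+\operatorname{span}(\gamma_\sigma:\sigma\in\Sigma)$ has dimension $\min_S\rho(S)$.
\end{theorem}

We combine this with a standard property of submodular functions.

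\begin{lemma}\label{lem:sym}
If a group of permutations of $\Sigma$ preserves $\rho$, then $\rho$ attains its minimum at a union of orbits.
\end{lemma}

\begin{proof}
We have $\rho(S\cup S')+\rho(S\cap S')\le\rho(S)+\rho(S')$. Hence the union of two minimizers is a minimizer. The union of all minimizers is invariant under the group.
\end{proof}

\section{Twins at infinity}\label{sec:3}

In this section, $H$ is an arbitrary graph. We fix finitely many subsets $N_i\subseteq V(H)$, indexed by $i\in I$, and we write
\[
k_i\,=\,|N_i|-d,\qquad \cN_J\,=\,\{N_i\,:\,i\in J\}\quad\text{for } J\subseteq I .
\]
A new vertex with neighbourhood $N_i$ is expected to remove $k_i$ motions. The next theorem says that twins added in multiples of $d$ do so, unless they force $N_i$ to move as one body.

\begin{theorem}\label{thm:twins}
Suppose that $d\le|N_i|\le s$ for all $i\in I$. Let $G$ be obtained from $H$ by adding $f_i$ vertices with neighbourhood $N_i$ for each $i$, where $f_i$ is a positive multiple of $d$. For every family $\cF$ of subsets of $V(H)$, we have
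\begin{equation}\label{eq:twins}
\mu(G,\cF)\,=\,\max_{J\subseteq I}\Big(\mu(H,\cF\cup\cN_J)-\sum_{i\notin J}f_i\,k_i\Big).
\end{equation}
\end{theorem}

\begin{proof}
For each $J$, Lemma~\ref{lem:addvertex} gives
\[
\mu(G,\cF)\,\ge\,\mu(G,\cF\cup\cN_J)\,\ge\,\mu(H,\cF\cup\cN_J)-\sum_{i\notin J}f_ik_i .
\]
We prove the reverse inequality in \eqref{eq:twins} in four steps.

\smallskip\noindent\emph{Step 1: degeneration.}
Fix a generic placement $x$ of $H$. Let $U$ be its space of motions which are constant on each member of $\cF$. We label the new vertices by triples
\[
h=(i,a,\kappa),\qquad i\in I,\quad 1\le a\le f_i/d,\quad \kappa\in[d],
\]
and we write $N_h=N_i$ and $\kappa(h)=\kappa$. Let $W=\bigoplus_h\R^{N_h}$. For positions $y_h\in\R^d$ of the new vertices, consider the linear map
\[
\Theta:\ U\oplus\bigoplus_h\R^d\longrightarrow W,\qquad
\Theta(u,w)_{h,j}=\sum_{c=1}^d(y_{h,c}-x_{j,c})^q\,(w_{h,c}-u_{j,c}).
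\]
Its kernel consists of the motions of $G$ at $(x,y)$ which are constant on each member of $\cF$. Hence $\dim\ker\Theta\ge\mu(G,\cF)$ for every $y$.

Set $y_{h,\kappa(h)}=1/\varepsilon$ for all $h$. Replace $w_{h,c}$ by $\varepsilon^{-q}w_{h,c}$ for all $c\ne\kappa(h)$, and multiply $\Theta$ by $\varepsilon^q$. These rescalings do not change the dimension of the kernel. As $\varepsilon\to0$, the rescaled map converges to the map $\Theta_0$ given by
\begin{equation}\label{eq:limit}
\Theta_0(u,w)_{h,j}\,=\,w_{h,\kappa(h)}-u_{j,\kappa(h)}+\sum_{c\ne\kappa(h)}(y_{h,c}-x_{j,c})^q\,w_{h,c}.
\end{equation}
The rank cannot increase in a limit. Therefore, for all values of the remaining $y_{h,c}$,
\begin{equation}\label{eq:semicont}
\mu(G,\cF)\,\le\,\dim\ker\Theta_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: Rado's theorem.}
Let $\Sigma=\{(h,c):c\ne\kappa(h)\}$. Let $W_0\subseteq W$ be the space of all vectors
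\[
\big(w_{h,\kappa(h)}-u_{j,\kappa(h)}\big)_{h,j}\qquad\text{with } u\in U \text{ and } w_{h,\kappa(h)}\in\R .
\]
For $\sigma=(h,c)\in\Sigma$, the column of $w_{h,c}$ in \eqref{eq:limit} is
\[
\gamma_\sigma\,=\,\big((y_{h,c}-x_{j,c})^q\big)_{j\in N_h}\ \in\ \R^{N_h}\subseteq W .
\]
The image of $\Theta_0$ is $W_0+\operatorname{span}(\gamma_\sigma:\sigma\in\Sigma)$. The parameter $y_{h,c}$ occurs only in $\gamma_\sigma$. As it varies, $\gamma_\sigma$ traces out a set $\Gamma_\sigma$ whose span $P_\sigma$ is the space $P_c$ from \eqref{eq:phi}, placed in the summand $\R^{N_h}$. By Theorem~\ref{thm:rado}, we can choose the $y_{h,c}$ so that
\begin{equation}\label{eq:rank0}
\operatorname{rank}\Theta_0\,=\,\min_{S\subseteq\Sigma}\rho(S),
\end{equation}
with $\rho$ as in \eqref{eq:rho}. The function $\rho$ does not involve $y$.

\smallskip\noindent\emph{Step 3: symmetry.}
Write the elements of $\Sigma$ as $(i,a,\kappa,c)$. For fixed $i$, permuting the values of $a$ permutes the summands of $W$ and preserves $W_0$. Hence it preserves $\rho$. We claim that $\rho$ is also preserved by
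\[
(i,a,\kappa,c)\,\longmapsto\,(i,a,\pi(\kappa),\pi(c))
\]
for every permutation $\pi$ of $[d]$.

The spaces $U$, $W_0$ and $P_\sigma$ are defined over the field $K=\Q(x)$, so we may compute their dimensions over $K$. Since $x$ is generic, $K$ has an automorphism $\pi^*$ with $\pi^*(x_{v,c})=x_{v,\pi(c)}$. For vectors $u$ and $z$ with entries in $K$, define
\[
u^\pi_{v,\pi(c)}=\pi^*(u_{v,c}),\qquad
z^\pi_{(i,a,\pi(\kappa)),\,j}=\pi^*\big(z_{(i,a,\kappa),\,j}\big).
\]
The equations \eqref{eq:motion} are symmetric in the $d$ coordinates, and so are the conditions imposed by $\cF$. Thus $u\mapsto u^\pi$ preserves $U$. It follows that $z\mapsto z^\pi$ preserves $W_0$. This map also sends $P_{(i,a,\kappa,c)}$ onto $P_{(i,a,\pi(\kappa),\pi(c))}$. It is a semilinear bijection, so it preserves dimensions. This proves the claim.

The permutations of $[d]$ act transitively on pairs $(\kappa,c)$ with $\kappa\ne c$. The orbits of our symmetries are therefore the sets $\Sigma_i$ of all elements with first index $i$. By Lemma~\ref{lem:sym}, there is a set $J\subseteq I$ such that $\rho$ attains its minimum at $S=\bigcup_{i\notin J}\Sigma_i$.

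\smallskip\noindent\emph{Step 4: the minimum.}
Let $F=\sum_{i\in J}f_i$, so that $|\Sigma\setminus S|=(d-1)F$. By Lemma~\ref{lem:local}(2), the space $\sum_{\sigma\in S}P_\sigma$ is the sum of all summands $\R^{N_h}$ with $h=(i,a,\kappa)$ and $i\notin J$.

The projection of $W_0$ to the other summands is the image of the map
\[
U\oplus\R^F\,\ni\,(u,w)\ \longmapsto\ \big(w_h-u_{j,\kappa(h)}\big)_{h=(i,a,\kappa),\ i\in J,\ j\in N_i}.
\]
For each $i\in J$, every $\kappa\in[d]$ occurs here. Hence $(u,w)$ lies in the kernel exactly when $u$ is constant on each $N_i$ with $i\in J$, and $w$ records the constants. The kernel has dimension $\mu(H,\cF\cup\cN_J)$. We conclude that
\[
\rho(S)\,=\,\sum_{i\notin J}f_i|N_i|+\big(\dim U+F-\mu(H,\cF\cup\cN_J)\big)+(d-1)F .
\]
The domain of $\Theta_0$ has dimension $\dim U+dF+d\sum_{i\notin J}f_i$. Now \eqref{eq:rank0} gives
\[
\dim\ker\Theta_0\,=\,\mu(H,\cF\cup\cN_J)-\sum_{i\notin J}f_ik_i ,
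\]
and \eqref{eq:semicont} completes the proof.
\end{proof}

\begin{remark}
The proof also works for $p=2$. In that case $s=d$, and the statement only concerns vertices of degree $d$. The difference between the Euclidean and the non-Euclidean case thus lies in the interpolation property of Lemma~\ref{lem:local}(2).
\end{remark}

\section{Repeated neighbourhoods}\label{sec:4}

From now on, $G$ is bipartite with parts $A\neq\emptyset$ and $B$. We fix a partition of $B$ into \emph{classes} $B_i$, $i\in I$, such that all vertices in $B_i$ have the same neighbourhood $N_i\subseteq A$. We set $t_i=|B_i|$ and keep the notation $k_i$ and $\cN_J$. For $J\subseteq I$, let $c(J)$ be the number of connected components of the hypergraph $(A,\cN_J)$, counting isolated vertices.

\begin{definition}\label{def:adm}
The class $B_i$ is \emph{admissible} if at least one of the following holds:
\[
\text{(a)}\ \ |N_i|\le d,\qquad
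\text{(b)}\ \ |N_i|\le s\ \text{ and }\ t_i\ge d,\qquad
\text{(c)}\ \ t_i\ge\frac{q\,d}{q-1}.
\]
\end{definition}

The hypothesis of Theorem~\ref{thm:intro2} says that the classes can be chosen so that all of them satisfy (c). We begin with classes of type (b). To treat a multiplicity $t_i$ which is not divisible by $d$, we apply Theorem~\ref{thm:twins} twice: once to the divisible part, and once to the remainder rounded up to $d$.

\begin{proposition}\label{prop:remainder}
Suppose that $|N_i|>d$ for all $i\in I$. Let $J_0\subseteq I$ be such that $|N_i|\le s$ and $t_i\ge d$ for all $i\notin J_0$. There is a set $J$ with $J_0\subseteq J\subseteq I$ and
\[
\mu(G,\cN_{J_0})\,\le\,d\,c(J)-\sum_{i\notin J}t_i\,k_i .
\]
\end{proposition}

\begin{proof}
For a vector $r=(r_i)_{i\in I}$ of nonnegative integers, let $G_r$ be the graph on $A$ together with $r_i$ vertices of neighbourhood $N_i$ for each $i$. We abbreviate $\mu(r,J)=\mu(G_r,\cN_J)$. By Lemma~\ref{lem:addvertex}(2), this number does not depend on the $r_i$ with $i\in J$. Moreover, $\mu(0,J)=d\,c(J)$.

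For $i\notin J_0$, write $t_i=f_i+l_i$, where $0\le l_i<d$ and $f_i$ is a positive multiple of $d$. Set $l_i=0$ for $i\in J_0$. We apply Theorem~\ref{thm:twins} to $H=G_l$ and $\cF=\cN_{J_0}$, with index set $I\setminus J_0$. This gives
\begin{equation}\label{eq:first}
\mu(t,J_0)\,=\,\max_{J\supseteq J_0}\Big(\mu(l,J)-\sum_{i\notin J}f_ik_i\Big).
\end{equation}
Fix a set $J$ which attains the maximum, and let $J'\supseteq J$. Passing from $\cN_J$ to $\cN_{J'}$ imposes at most $d\,(c(J)-c(J'))$ linear conditions on the motions. Using $f_i\ge d$, $k_i>0$ and the choice of $J$, we find
\begin{equation}\label{eq:compare}
d\sum_{i\in J'\setminus J}k_i\ \le\ \sum_{i\in J'\setminus J}f_ik_i\ \le\ \mu(l,J)-\mu(l,J')\ \le\ d\,\big(c(J)-c(J')\big).
\end{equation}

Let $\mathbf d=(d,\dots,d)$. We now apply Theorem~\ref{thm:twins} to the edgeless graph $H=G_0$ and $\cF=\cN_J$, with index set $I\setminus J$. By \eqref{eq:compare}, the maximum is attained at $J'=J$:
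\[
\mu(\mathbf d,J)\,=\,\max_{J'\supseteq J}\Big(d\,c(J')-d\sum_{i\notin J'}k_i\Big)\,=\,d\,c(J)-d\sum_{i\notin J}k_i .
\]
For each $i\notin J$, delete $d-l_i$ of the vertices with neighbourhood $N_i$. By Lemma~\ref{lem:addvertex}(1), each deletion raises the dimension by at most $k_i$. Therefore
\[
\mu(l,J)\,\le\,d\,c(J)-\sum_{i\notin J}l_ik_i .
\]
Substituting this into \eqref{eq:first} proves the proposition.
\end{proof}

\begin{example}
We continue Example~\ref{ex:intro}. There is one class, with $|N|=9$, $k=3$ and $t=16=12+4$. Modulo translations, each of the six coordinates of $u|_A$ has $8$ degrees of freedom. Two twins go to infinity along each axis, and they remove $6$ of these. This leaves $12$ degrees of freedom in total. The four twins which stay at finite positions remove $3$ each.
\end{example}

\begin{theorem}\label{thm:main}
If all classes are admissible, then $\mu(G)=\delta(G)$. If in addition $|N_i|>d$ for all $i$, then
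\begin{equation}\label{eq:formula}
\mu(G)\,=\,\max_{J\subseteq I}\Big(d\,c(J)-\sum_{i\notin J}t_i\,k_i\Big).
\end{equation}
\end{theorem}

\begin{proof}
Adding a vertex of degree $r\le d$ raises $\mu$ by exactly $d-r$, by Lemma~\ref{lem:addvertex}(1). It raises $\delta$ by at least $d-r$, since the new vertex can be made a part by itself. As $\mu\ge\delta$, this operation preserves the equality $\mu=\delta$. We may therefore assume that $|N_i|>d$ for all $i$.

Each $J\subseteq I$ determines a partition $\cP$ of $A\cup B$. Start from the components of $(A,\cN_J)$. For $i\in J$, add $B_i$ to the component containing $N_i$. All other vertices of $B$ are singletons. Then
\[
d\,c(J)-\sum_{i\notin J}t_ik_i\,=\,d|\cP|-e(\cP)\,\le\,\delta(G)\,\le\,\mu(G).
\]
It remains to find one $J$ for which the left-hand side is at least $\mu(G)$.

Let $J_0=\{i\in I:|N_i|>s\}$. For $i\in J_0$, condition (c) holds. Choose any $N'\subset N_i$ with $|N'|=s$, and let $G'$ be the complete bipartite subgraph on $N'\cup B_i$. We have
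\[
t_i\,(s-d)\,=\,t_i\,(q-1)(d-1)\,\ge\,q\,d\,(d-1)\,=\,d\,(s-1).
\]
Proposition~\ref{prop:remainder}, applied to $G'$ with its single class, gives
\[
\mu(G')\,\le\,\max\{d,\ ds-t_i(s-d)\}\,=\,d .
\]
Hence every motion of $G$ at a generic placement is constant on $N'\cup B_i$. Since $N'$ was arbitrary, it is constant on $N_i$. This shows that $\mu(G)=\mu(G,\cN_{J_0})$.

For $i\notin J_0$, we have $|N_i|\le s$, and either (b) or (c) gives $t_i\ge d$. Proposition~\ref{prop:remainder} now provides the required set $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:count}.
\end{proof}

\begin{example}
Take any tree on $A$, and split its edge set into subtrees $T_i$ with $k_i$ edges, where $1\le k_i\le s-d$. Enlarge the vertex set of each $T_i$ arbitrarily to a set $N_i\subseteq A$ of size $d+k_i$, and let $t_i=d$. For every $J$ we have $c(J)\le1+\sum_{i\notin J}k_i$, so $G$ is rigid by \eqref{eq:formula}. It has exactly $d(|V|-1)$ edges, so it is also independent. For $p=4$, the vertices in $B$ may have any degrees between $d+1$ and $3d-2$.
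\end{example}

\section{Complete bipartite graphs}\label{sec:5}

We now specialize to $K_{m,n}$, with $|A|=m\geq 1$ and $|B|=n\geq 1$.

\begin{theorem}\label{thm:rank}
We have $\mu(K_{m,n})=\delta(K_{m,n})=\max\{d,\ d(m+n)-mn\}$. Equivalently, the generic rigidity matrix of $K_{m,n}$ has rank $\min\{mn,\,d(m+n-1)\}$.
\end{theorem}

\begin{proof}
We may assume that $m\le n$. We regard $B$ as a single class. If $m\le d$, this class is admissible, and Lemma~\ref{lem:addvertex}(1) gives $\mu=dm+n(d-m)\ge d$.

Suppose that $m>d$. If $m\le s$, then condition (b) holds. If $m>s$, then
\[
n\,>\,s\,\ge\,3d-2\,\ge\,\frac{3d}{2}\,\ge\,\frac{qd}{q-1},
\]
so condition (c) holds. In both cases, the maximum in \eqref{eq:formula} has the two terms $d$ and $dm-n(m-d)$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Conjecture~\ref{conj:KP} holds for $K_{m,n}$. This graph is rigid in $\ell_p^d$ if and only if $(m-d)(n-d)\ge d(d-1)$, and it is independent if and only if $(m-d)(n-d)\le d(d-1)$.
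\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:count} and the identity $mn-d(m+n-1)=(m-d)(n-d)-d(d-1)$.
\end{proof}

Thus the minimally rigid complete bipartite graphs correspond to the factorizations of $d(d-1)$. They range from $K_{d+1,d^2}$ to $K_{2d-1,2d}$.

We end the section by showing that, for $m\geq d+2$, one further vertex gives global rigidity. The idea of deleting a vertex and varying its position is taken from Tanigawa's work on Euclidean frameworks \cite{Tanigawa}.

\begin{theorem}\label{thm:global}
Let $m\ge d+2$, and suppose that $K_{m,n-1}$ is rigid in $\ell_p^d$. Then every generic placement of $K_{m,n}$ is globally rigid.
\end{theorem}

\begin{proof}
Let $x$ be generic, and let $x'$ have the same edge lengths. Fix $j_0\in A$, and translate so that $x_{j_0}=x'_{j_0}=0$. The other coordinates of $x$ remain algebraically independent. Fix $b\in B$, and write $y=x_b$ and $y'=x'_b$.

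Since $K_{m,n}-b$ is rigid, the $p$-th powers of its edge lengths generate a field of transcendence degree $d(m+n-2)$ over $\Q$. This field is contained in both $\Q(x_v:v\ne b)$ and $\Q(x'_v:v\ne b)$, and each of these is generated by $d(m+n-2)$ elements. Hence they have the same algebraic closure $K\subset\mathbb C$. The numbers
\begin{equation}\label{eq:lengths}
\sum_{c=1}^d(y_c-x_{j,c})^p\,=\,\sum_{a=1}^d(y'_a-x'_{j,a})^p,\qquad j\in A,
\end{equation}
generate an extension of $K$ of transcendence degree $d$, by Lemma~\ref{lem:local}(1). It follows that both $y$ and $y'$ are transcendence bases of $L=\overline{K(y)}$ over $K$. The derivations $\partial/\partial y_c$ extend to $L$, and the matrix $T$ with entries $T_{ac}=\partial y'_a/\partial y_c$ is invertible.

Define $\varphi_c,\nu_c\in L^A$ by \eqref{eq:phi}, and define $\varphi'_a,\nu'_a$ in the same way from $x'$ and $y'$. Differentiating \eqref{eq:lengths} gives
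\begin{equation}\label{eq:tangent}
\varphi_c\,=\,\sum_aT_{ac}\,\varphi'_a .
\end{equation}
The vectors $\varphi_c$ and the vectors $\varphi'_a$ thus span the same subspace $\Phi\subset L^A$. Differentiating \eqref{eq:tangent} once more, we see that every linear form $\omega$ on $L^A/\Phi$ satisfies
\[
D_\omega\,=\,T^\top D'_\omega\,T,\qquad\text{where}\quad
D_\omega=\operatorname{diag}\big(\omega(\nu_c)\big)_c,\quad
D'_\omega=\operatorname{diag}\big(\omega(\nu'_a)\big)_a .
\]
By Lemma~\ref{lem:local}(3), the $\nu_c$ are pairwise linearly independent modulo $\Phi$. We can therefore choose $\omega$ and $\eta$ such that $D_\omega$ is invertible and $D_\omega^{-1}D_\eta$ has distinct diagonal entries. Since
\[
D_\omega^{-1}D_\eta\,=\,T^{-1}\,(D'_\omega)^{-1}D'_\eta\;T ,
\]
the matrix $T$ has exactly one nonzero entry in each row and column. After permuting the coordinates of $x'$, we may assume that $T$ is diagonal.

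Now \eqref{eq:tangent} reads $(y_c-x_{j,c})^q=T_{cc}\,(y'_c-x'_{j,c})^q$ for all $j\in A$. Because $q$ is odd, the real number $\tau_c=(y_c-x_{j,c})/(y'_c-x'_{j,c})$ does not depend on $j$. Taking $j=j_0$ gives $y_c=\tau_cy'_c$, and then $x_{j,c}=\tau_cx'_{j,c}$ for all $j$. In particular, $\tau_c\in K$. Hence $\tau_c^q=T_{cc}=\tau_c^{-1}$, so that $\tau_c=\pm1$.

We have found a signed permutation of the coordinates which sends $x'_v$ to $x_v$ for all $v\in A\cup\{b\}$. For $j\in A\setminus\{j_0\}$, no nontrivial signed permutation fixes $x_j$. Our signed permutation is therefore the same for all $b\in B$, and it sends $x'$ to $x$.
\end{proof}

\section{Open questions}\label{sec:6}

Conjecture~\ref{conj:KP} is not resolved here, even for bipartite graphs. Twins enter in Step~3 of the proof of Theorem~\ref{thm:twins}. If the vertices sent along different axes have different neighbourhoods, then $\rho$ is no longer symmetric, and we cannot locate its minimum.

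\begin{question}
Does the equality $\mu(G)=\delta(G)$ hold for all bipartite graphs in which each neighbourhood on one side occurs at least twice?
\end{question}

For fixed $m\ge d+2$, Corollary~\ref{cor:rigid} and Theorem~\ref{thm:global} decide the generic global rigidity of $K_{m,n}$ for all but one value of $n$. The undecided value is the least $n$ for which $K_{m,n}$ is rigid. Theorem~\ref{thm:global} does not cover $m=d+1$.

\begin{question}
Is every generic placement of $K_{m,n}$ globally rigid in $\ell_p^d$ as soon as $mn>d(m+n-1)$?
\end{question}

Finally, our symmetry argument uses the fact that the entries of the rigidity matrix are polynomials. It does not apply to the maximum norm.

\begin{question}
Does $K_{m,n}$ have an infinitesimally rigid placement in $\ell_\infty^d$ whenever $mn\ge d(m+n-1)$?
\end{question}

\small
\begin{thebibliography}{99}
\itemsep0pt

\bibitem{BR} E.~D. Bolker and B. Roth. When is a bipartite graph a rigid framework? \emph{Pacific J. Math.} 90 (1980), 27--44.

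\bibitem{CK} K. Clinch and D. Kitson. Constructing isostatic frameworks for the $\ell^\infty$ plane. arXiv:1807.01050.

\bibitem{DKN} S. Dewar, D. Kitson and A. Nixon. Which graphs are rigid in $\ell_p^d$? \emph{J. Global Optim.} 83 (2022), 49--71.

\bibitem{KP} D. Kitson and S.~C. Power. Infinitesimal rigidity for non-Euclidean bar-joint frameworks. \emph{Bull. Lond. Math. Soc.} 46 (2014), 685--697.

\bibitem{Lovasz} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys (Proc. Sixth British Combinatorial Conference)}, 45--86. Academic Press, 1977.

\bibitem{NW} C.~St.~J.~A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{Perfect} H. Perfect. A generalization of Rado's theorem on independent transversals. \emph{Proc. Cambridge Philos. Soc.} 66 (1969), 513--515.

\bibitem{Rado} R. Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13 (1942), 83--89.

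\bibitem{ST} T. Sugiyama and S. Tanigawa. Generic global rigidity in $\ell_p$-space and the identifiability of the $p$-Cayley--Menger varieties. arXiv:2402.18190.

\bibitem{Tanigawa} S. Tanigawa. Sufficient conditions for the global rigidity of graphs. \emph{J. Combin. Theory Ser. B} 113 (2015), 123--140.

\bibitem{BC} A. Taveira Blomenhofer and A. Casarotti. Nondefectivity of invariant secant varieties. arXiv:2312.12335.

\bibitem{Tay} T.-S. Tay. A new proof of Laman's theorem. \emph{Graphs Combin.} 9 (1993), 365--370.

\bibitem{Tutte} W.~T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.} 36 (1961), 221--230.

\bibitem{Whiteley} W. Whiteley. Infinitesimal motions of a bipartite framework. \emph{Pacific J. Math.} 110 (1984), 233--255.

\end{thebibliography}

\end{document}
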